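\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{K\"ahler groups and boundaries of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting boundary components in finite coverings, we give a short proof of Kotschick's theorem that infinite K\"ahler three-manifold groups are surface groups. The statement needs a correction for manifolds containing two-sided projective planes, and we determine all the exceptions.
\end{abstract}

\maketitle

\section{Introduction}

A group is called K\"ahler if it is the fundamental group of a closed K\"ahler manifold. Dimca and Suciu~\cite{DS} showed that an infinite K\"ahler group is never the fundamental group of a closed three-manifold; other proofs are in~\cite{AIF,BMS}. Friedl and Suciu~\cite{FS} treated manifolds with toroidal boundary. Kotschick~\cite[Theorem~1]{K} then considered arbitrary three-manifolds, and concluded that the only infinite K\"ahler groups that arise are those of closed orientable surfaces.

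Our aim is to give a simpler proof of this theorem. In the generality in which it is stated in~\cite{K}, however, it is false. The group $\Z^2\rtimes\{\pm1\}$ acts on $\R^3$ by the maps $x\mapsto\pm x+v$ with $v\in\Z^2\times\{0\}$. The action is free outside a discrete set, whose complement is simply connected, so this is a three-manifold group. It is also the fundamental group of the K\"ahler manifold $(E\times Y)/(-1,\iota)$, where $E$ is an elliptic curve and $Y$ is a K3 surface with a free holomorphic involution $\iota$. Having torsion, it is not the group of a closed orientable surface. The oversight is in~\cite[Subsection~2.3]{K}, where asphericity is deduced from the sphere theorem before orientability has been arranged, so that two-sided projective planes are missed.

We prove the statement of~\cite{K} in every case in which it is true, and classify the remaining groups:

\begin{thm}\label{t:main}
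Let $M$ be a connected three-manifold, possibly non-compact, non-orientable or with boundary, whose fundamental group $G$ is infinite and K\"ahler.
\begin{enumerate}
\item[(a)] If $M$ contains no two-sided projective plane, then $G$ is the fundamental group of a closed orientable surface.
\item[(b)] Otherwise $G$ is the orbifold fundamental group of $\Sigma/\sigma$, where $\Sigma$ is a closed orientable surface of positive genus and $\sigma$ is a non-trivial orientation-preserving involution with fixed points. All such groups occur.
\end{enumerate}
\end{thm}

The essential loop in a two-sided projective plane reverses the orientation of $M$, and so has order two in $G$. Hence (a) applies whenever $M$ is orientable or $G$ is torsion-free.

The argument of~\cite{K} first excludes free products and then fibers the K\"ahler manifold over its Albanese curve. Catanese's orbifold exact sequence and the solution of the Fenchel conjecture provide a finitely generated normal subgroup with a surface group as quotient. The resulting extension is analyzed with the structure theorem of Hempel and Jaco~\cite{HJ} and the five-term sequence. The second argument in~\cite{K}, and the later one of Biswas and Mj~\cite{BM}, also rest on a fibration with finitely generated kernel.

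None of these steps is needed here, and no holomorphic map to a curve appears. For orientable $M$, the K\"ahler hypothesis is used only to find a non-zero class of degree two that is divisible by every non-zero class of degree one. By Poincar\'e duality, such a class forces $M$ to have exactly two boundary components. The same holds in all finite coverings, and it follows that a boundary surface carries the whole fundamental group.

Playing cup products against duality is the method of~\cite{DS,AIF} for closed manifolds. The last step is the doubling trick of Long and Niblo~\cite{LN}, whose result was used by Cooper, Long and Reid~\cite{CLR} to produce coverings with more boundary components. What we add is the count in Lemma~\ref{l:two}, which connects these two ideas, and part (b) of the theorem.

Like all the earlier proofs that include closed manifolds, ours depends on geometrization. We use it through residual finiteness and the virtual positivity of the first Betti number, both of which appear as options in~\cite{K}. Unlike~\cite{K}, we need residual finiteness also when the boundary is non-empty.

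\section{The proof}

Homology and cohomology have complex coefficients, and coverings are connected. After some preliminaries we reduce the orientable case to a purely topological statement, Theorem~\ref{t:top}. Non-orientable manifolds are dealt with at the end.

\subsection{Standard reductions}\label{ss:red}

Since $G$ is finitely generated, Scott's core theorem~\cite{Scott} gives a compact three-dimensional submanifold of $M$ whose inclusion is an isomorphism on fundamental groups. We replace $M$ by this core. Until the end of Subsection~\ref{ss:main} we assume that $M$ is oriented, and we fill in its boundary spheres with balls. Finite coverings of $M$ then have no boundary spheres either, and their fundamental groups are again infinite and K\"ahler.

Apart from the loop theorem, we use the following facts about a compact connected orientable three-manifold $N$ without boundary spheres.
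\begin{enumerate}
\item[(A)] $N$ is a connected sum of aspherical manifolds, copies of $S^1\times S^2$, and closed manifolds with finite fundamental groups. This is the prime decomposition combined with the sphere theorem~\cite{Hbook}. In particular, $H^4(\pi_1(N))=0$.
\item[(B)] $b_1(\partial N)\leq 2b_1(N)$, because by duality the image of $H^1(N)$ in $H^1(\partial N)$ has half the dimension.
\item[(C)] $\pi_1(N)$ is residually finite, by Hempel~\cite{Hrf} and geometrization.
\item[(D)] If $N$ is closed and $\pi_1(N)$ is infinite, then some finite covering of $N$ has $b_1>0$. The last open case was settled by Agol~\cite{A}; see~\cite{AFW}.
\end{enumerate}

\subsection{Divisibility}

We say that a space or a group has the \emph{divisibility property} if there is a non-zero $u\in H^2$ such that for every non-zero $a\in H^1$ there is a $b\in H^1$ with $a\cup b=u$.

The next lemma is implicit in~\cite{AIF}, where the Albanese map is used. The usual argument behind the Hodge index theorem gives it directly.

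\begin{lem}\label{l:div}
A K\"ahler group $G$ with $b_1(G)>0$ and $H^4(G)=0$ has the divisibility property, and so does every connected manifold with fundamental group $G$.
\end{lem}

\begin{proof}
The classifying map of a connected manifold induces an isomorphism on $H^1$ and an injection on $H^2$. So it is enough to prove the property for a closed K\"ahler manifold $X$ with $\pi_1(X)=G$. Multiplying by $\C P^1$, we may assume that its complex dimension $n$ is at least $2$. Let $\omega$ be the K\"ahler class, let $I\subset H^2(X)$ be the span of all products of two classes of degree one, and define
$$
\lambda\colon I\longrightarrow\C\ ,\qquad \lambda(x)=\int_X x\cup\omega^{n-1}\ .
$$
By the Hodge decomposition of $H^1(X)$, the space $I$ is closed under conjugation and under taking Hodge components. So is $\ker\lambda$, since $\lambda$ vanishes on the types $(2,0)$ and $(0,2)$. If $\ker\lambda$ were non-zero, it would therefore contain a non-zero class $y$ of pure type. This class is primitive, so $y\cup\bar y\neq0$ by the Hodge--Riemann relations~\cite[Chapter~6]{V}. But $y\cup\bar y$ comes from $H^4(G)=0$. Thus $\lambda$ is injective.

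By the Hard Lefschetz theorem, for every non-zero $a\in H^1(X)$ there is a $b$ with $\lambda(a\cup b)=1$. Then $a\cup b$ is the unique class $u\in I$ with $\lambda(u)=1$.
\end{proof}

\subsection{The main argument}\label{ss:main}

The orientable case of Theorem~\ref{t:main} is now a consequence of:

\begin{thm}\label{t:top}
Let $M$ be a compact connected oriented three-manifold without boundary spheres. If $M$ and all its finite coverings have the divisibility property, then $M$ has a boundary component $S$ such that $\pi_1(S)\to\pi_1(M)$ is an isomorphism.
\end{thm}

Indeed, if $\pi_1(M)$ is K\"ahler and $b_1(M)>0$, then the hypothesis holds by (A) and Lemma~\ref{l:div}, as $b_1$ does not decrease in finite coverings. By (B), this covers every $M$ with non-empty boundary. If $M$ were closed, then by (D) the theorem would apply to a closed finite covering of $M$, which is absurd.

To prove Theorem~\ref{t:top} we count boundary components.

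\begin{lem}\label{l:two}
Let $M$ be a compact connected oriented three-manifold without boundary spheres that has the divisibility property. Then $\partial M$ has exactly two components, and both are $\pi_1$-injective.
\end{lem}

\begin{proof}
Let $u$ be as in the definition, and let $T\subset M$ be a closed connected oriented surface. If $u$ is non-zero on $T$, then so is every class dividing $u$, and $H^1(M)$ injects into $H^1(T)$. Hence
\begin{equation}\label{eq:T}
\langle u,[T]\rangle\neq0\quad\Longrightarrow\quad b_1(M)\leq b_1(T)\ .
\end{equation}

By Poincar\'e--Lefschetz duality there is a $c\in H^1(M,\partial M)$ with $u\cup c\neq0$. Its image $a\in H^1(M)$ vanishes, for otherwise $u=a\cup b$ and $u\cup c=-b\cup c\cup c=0$. Thus the class in $H_2(M)$ dual to $c$, on which $u$ is non-zero, comes from $H_2(\partial M)$. It follows that $u$ is non-zero on some boundary component $S_1$. Since $\partial M$ is null-homologous in $M$, it is also non-zero on a second component $S_2$. Now (B) and~\eqref{eq:T} give
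$$
b_1(\partial M)\leq 2b_1(M)\leq b_1(S_1)+b_1(S_2)\leq b_1(\partial M)\ .
$$
So equality holds throughout. As there are no boundary spheres, $\partial M=S_1\sqcup S_2$. Moreover, $b_1(S_1)=b_1(S_2)=b_1(M)$.

If $S_i$ were not $\pi_1$-injective, the loop theorem would allow us to compress it along an essential simple closed curve. This would make $S_i$ homologous to a union of one or two surfaces, each of smaller genus. The class $u$ would be non-zero on one of them, contradicting~\eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:top}]
Let $S$ be one of the two boundary components given by Lemma~\ref{l:two}, so that $H=\pi_1(S)$ is a subgroup of $G=\pi_1(M)$. Suppose that there is a $g\in G\setminus H$. Following~\cite{LN}, we double $M$ along $S$. The double has fundamental group $G*_HG$, and the two inclusions $i,j\colon G\to G*_HG$ differ on $g$. By (C) there is a homomorphism $\rho$ from $G*_HG$ to a finite group with $\rho i(g)\neq\rho j(g)$. Then
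$$
G'=\{x\in G\mid \rho i(x)=\rho j(x)\}
$$
is a proper subgroup of $G$ containing $H$. It has finite index, since it contains $\ker(\rho i)\cap\ker(\rho j)$.

The corresponding covering of $M$ has degree greater than one, and $S$ lifts to it homeomorphically. So the preimage of $S$ is disconnected. Counting also the preimage of the other component of $\partial M$, the covering has at least three boundary components. This contradicts Lemma~\ref{l:two}.
\end{proof}

Theorem~\ref{t:main} is now proved for orientable manifolds.

\subsection{Non-orientable manifolds}

Suppose that the compact core $M$ is non-orientable. By the orientable case, the orientation subgroup $G_0\subset G$, of index two, is the fundamental group of a closed orientable surface $\Sigma$ of positive genus. In particular, every non-trivial torsion element of $G$ has order two.

\begin{lem}\label{l:tors}
If $t\in G$ has order two, then $t$ is not central, and $\partial M$ contains a projective plane.
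\end{lem}

\begin{proof}
Triangulate $M$, and let $W$ be its universal covering with a cone attached to each boundary sphere. Then $G$ acts simplicially on $W$, freely away from the cone points and with finite stabilizers at these points. The torsion-free group $G_0$ acts freely, and $W/G_0$ is the orientation covering of $M$ with its boundary spheres filled in. As $G_0$ is infinite, non-cyclic and freely indecomposable, (A) shows that $W/G_0$ is aspherical. So $W$ is contractible.

By Smith's theorem~\cite[Chapter~III]{B}, a simplicial involution of a finite-dimensional contractible complex has a non-empty connected fixed set. Hence $t$ fixes exactly one point, which is a cone point. The centralizer of $t$ fixes this point too, and is therefore finite. The corresponding boundary sphere is preserved by $t$, so it covers a projective plane in $\partial M$.
\end{proof}

For a suitable metric of constant curvature on $\Sigma$, the action of $G_0$ on the universal covering $\widetilde\Sigma$ extends to an isometric action of $G$. In genus at least two this is Nielsen realization~\cite{Ke}, needed only for a group of order at most two. In genus one, the vanishing of $H^2(G/G_0;G_0\otimes\R)$ gives an affine action, and one averages the flat metric. The kernel of the action meets $G_0$ trivially. It is thus a normal subgroup of order at most two, hence central, hence trivial by Lemma~\ref{l:tors}. So $G$ is the orbifold fundamental group of $\Sigma/\sigma$, where $\sigma$ is the non-trivial involution induced by $G/G_0$.

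To see that $\sigma$ preserves the orientation, let $X$ be a closed K\"ahler manifold of complex dimension at least two with $\pi_1(X)=G$. Apply the proof of Lemma~\ref{l:div} to the double covering with group $G_0$, equipped with the pulled back K\"ahler class. The deck transformation preserves $I$ and $\lambda$, and therefore fixes $u$. Since $u$ spans $H^2(G_0)=H^2(\Sigma)$, the action of $G/G_0$ on this space is trivial, as required.

If the original three-manifold contains no two-sided projective plane, then there is no projective plane in the boundary of its core, and $G$ is torsion-free by Lemma~\ref{l:tors}. Then $\sigma$ acts freely, and $G$ is the fundamental group of the closed orientable surface $\Sigma/\sigma$. This proves (a). Otherwise $G$ has torsion, so $\sigma$ has fixed points. This proves the first assertion of (b).

\subsection{Realizing the exceptions}

Let $\Sigma$ and $\sigma$ be as in (b). The orbifold fundamental group $\Gamma$ of $\Sigma/\sigma$ consists of the lifts to $\widetilde\Sigma$ of the identity and of $\sigma$. Let it act on $\widetilde\Sigma\times\R$, with the lifts of $\sigma$ acting on $\R$ by $-1$ and the other elements acting on $\R$ trivially. Since $\sigma$ has only finitely many fixed points, this properly discontinuous action is free outside a closed discrete set. The complement of that set is simply connected, so its quotient is a three-manifold with fundamental group $\Gamma$. A small sphere around a deleted point descends to a two-sided projective plane. When $\Sigma$ is a torus, this manifold is the interior of the one known as the quadripus; see~\cite{FGGGH}.

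That $\Gamma$ is K\"ahler follows from a standard construction going back to Serre; compare~\cite[Section~3]{BM}. Choose a $\sigma$-invariant complex structure on $\Sigma$, and let $(Y,\iota)$ be the K3 double covering of an Enriques surface. The involution $(\sigma,\iota)$ of $\Sigma\times Y$ is free and holomorphic, so the quotient is a closed K\"ahler manifold. Since $Y$ is simply connected, the quotient has fundamental group $\Gamma$. This finishes the proof of Theorem~\ref{t:main}.

\end{document}
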